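\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\head}[1]{\vskip 0.1in\noindent{\it #1.---}}

\begin{document}

\title{Schwinger Terms and the Lightcone Stress-Tensor Commutator in CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the equal-time commutators of the energy and momentum densities in unitary
$d>2$ conformal field theories, with no assumption on the Schwinger term. Its operator part
comes from scalars of dimension $\Delta\le d-2$ and three-forms of dimension $\Delta\le d-1$
in the $TT$ operator product expansion. Near the lightcone only the scalars survive. Their
finite contribution can be absorbed into the generator, so that the renormalized commutator
takes a Virasoro-like form in every unitary theory in $d=3$ and $d=4$. The same holds in $d=5,6$
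if that expansion contains no conserved higher-form current or higher-spin analogue of one.
\end{abstract}
\maketitle

In a two-dimensional conformal field theory (CFT), the central charge $c$ determines the
commutator of two stress tensors. Let $x^\pm=t\pm y$, $\widetilde T^{++}=2(T^{00}+T^{01})$ and
$L(f)=\int f\,\widetilde T^{++}$. With a prime denoting $\del_y$, the Virasoro algebra reads
\begin{equation}\label{vir}
i[L(f),L(g)]=4L(fg'-gf')-\frac{c}{3\pi}\int (f''g'-g''f')\ .
\end{equation}
For $d>2$, Poincar\'e invariance fixes the equal-time commutators of $T^{00}$ and $T^{0i}$ only
up to Schwinger terms, and these may be operators \cite{DS,BD}. Huang \cite{H1} observed that the
commutator of $\widetilde T^{++}$ resembles \eqref{vir} near the lightcone if the Schwinger term
is assumed to be a $c$-number. In \cite{H2} he asked which CFTs have this property. We answer this
question, and we then show that a relation like \eqref{vir} holds even in CFTs that lack the property.

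How much is already known? Be\c{s}ken, de Boer and Mathys \cite{BBM} obtained commutators from the
operator product expansion (OPE) with an $i\eps$ prescription, which we adopt. At equal times in
$d=4$ they found the contribution of the identity and, up to total derivatives, that of the stress
tensor. Most other work places both operators exactly on a null plane, where a Virasoro algebra was
proposed in \cite{CTT} and obstructions were found in \cite{BHMW}. The closest result to ours is that of
Korchemsky and Zhiboedov \cite{KZ}, whose analysis is complete in $d=3,4$. They showed that scalars
with $\Delta\le d-2$ enter the null-plane commutator, a threshold also noted in \cite{BBM}. They also
showed that this commutator is deformed away from Virasoro in a generic CFT, by a nonlocal term
that depends on $\langle TTT\rangle$. The idea of constraining local commutators by global charges and
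unitarity bounds appears, for light-ray operators, in \cite{CS,CP}.

We work on spacelike planes, as in \cite{H1}. We first show that only two kinds of operator can
appear in the Schwinger term, and then compute their coefficients. The outcome,
\eqref{res1}--\eqref{res3}, is the full commutator of the densities $T^{0\mu}$ for $3\le d\le6$. It
contains a three-form term that has no counterpart in the $d=3,4$ results of \cite{KZ}, and it does not
depend on $\langle TTT\rangle$. It gives a necessary and sufficient condition for the assumption
of \cite{H1}. Our main result is the lightcone commutator \eqref{main} of an improved generator. In $d=3,4$
it requires no condition on the Schwinger term or on the light spectrum. In $d\ge5$ we use one
hypothesis, (H) below.

\head{Stress-Tensor Commutation Relations in CFT}
We consider a unitary CFT in $d=D+1\ge3$ dimensions, with finitely many operators below any given
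dimension. It has a conserved traceless primary $T^{\mu\nu}$ whose fluxes generate conformal
transformations. We use two standard facts. First, the Euclidean OPE converges, and a
truncation has an error of the order of the first omitted term \cite{OPE}. Second, a bosonic primary with
$SO(d)$ weights $\ell_1=\dots=|\ell_h|>|\ell_{h+1}|$ obeys \cite{UB}
\begin{equation}\label{ub}
\Delta\ge\ell_1+d-h-1\quad(\ell_1>0)\ ,\qquad \Delta\ge\tfrac{d-2}{2}\quad(\text{scalars other than the identity})\ .
\end{equation}
Above the bound the multiplet is long, meaning that its descendants obey no linear relation.
Our hypothesis is
\begin{center}
(H)\quad No primary with $\ell_1=|\ell_2|>0$ in the $TT$ OPE saturates \eqref{ub}.
\end{center}

The hypothesis is empty in $d=3$. It is automatic in $d=4$, where such a primary is a free field $F$
of spin $(j,0)$ or $(0,j)$ with $\Delta=j+1$. To see this, note that $\langle F(x)T(0)T(\infty)\rangle$
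determines the three-point function and is harmonic of degree $-\Delta$ in $x\neq0$. It therefore equals
$P(\del)|x|^{2-d}$, where $P$ is a harmonic polynomial of degree $\Delta+2-d=j-1$. On null momenta
$p=\lambda\tilde\lambda$, the field equation makes $P_{\alpha_1\dots\alpha_{2j}}(p)$ a multiple of
$\lambda_{\alpha_1}\cdots\lambda_{\alpha_{2j}}$. This needs degree at least $2j$, so $P=0$. For a free scalar in
any $d$, the degree $\Delta+2-d$ is negative. Hence a free scalar never appears in the OPE of two operators
of equal dimension.

The metric is mostly plus, $i,j,k,l$ are spatial indices, and $\int$ runs over $t=0$. For smooth,
compactly supported $\xi=(N,v_i)$ and $\eta=(M,w_i)$, let $Q(\xi)=\int(NT^{00}+v_iT^{0i})$. With $\tau=it$
and $A(\tau)=e^{\tau H}Ae^{-\tau H}$, the regulated commutator is
\begin{equation}
[A,B]_\eps=A(\tfrac\eps2)B(-\tfrac\eps2)-B(\tfrac\eps2)A(-\tfrac\eps2)\ .
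\end{equation}
All relations refer to matrix elements between states created by local operators at distinct negative
Euclidean times. These matrix elements are Euclidean correlators. We define the Schwinger term $S_\eps$,
which is antisymmetric, by subtracting the terms of \cite{DS,BD}:
\begin{align}\label{can}
i[Q(\xi),Q(\eta)]_\eps=\int\Big[&T^{0i}\big(N\del_iM-M\del_iN+v\!\cdot\!\del w_i-w\!\cdot\!\del v_i\big)
+T^{ij}\big(N\del_iw_j-M\del_iv_j\big)\nn\\
&+T^{00}\big(v\!\cdot\!\del M-w\!\cdot\!\del N\big)\Big]+S_\eps(\xi,\eta)\ .
\end{align}
The form of $S_\eps$ follows in four steps.

(i) {\it Expansion in $\eps$.} Let $A$ and $B$ be scalar primaries or components of $T$, and put
$\Delta_*=\Delta_A+\Delta_B-D$. The kernel of the commutator is $G(\eps)-G(-\eps)$, where
\begin{equation}
G(\tau)=\big\langle A(\tfrac\tau2,\vec y+\vec x)\,B(-\tfrac\tau2,\vec y)\big\rangle
=\sum_{\Delta_I\le\Delta_*}C_I(\tau,\vec x)\,\langle O_I(0,\vec y)\rangle+{\cal R}\ .
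\end{equation}
The sum includes descendants. The remainder $\cal R$ is continuous away from $(\tau,\vec x)=0$. On bounded
sets it is $O(|\vec x|^{\delta-D})$ for some $\delta>0$, uniformly in $\tau$. By dominated convergence it
drops out of the smeared commutator as $\eps\to0$.

The function $K_I=C_I(\eps,\vec x)-C_I(-\eps,\vec x)$ is homogeneous, smooth away from the origin and odd
in $\eps$. Thus
\begin{equation}\label{Kb}
|K_I|\le{\rm const}\cdot\eps\,(\eps+|\vec x|)^{\Delta_I-\Delta_*-D-1}\ .
\end{equation}
Its moments in $\vec x$ converge absolutely up to order $q=\lfloor\Delta_*-\Delta_I\rfloor$. Taylor expand
the test function of $A$ about $\vec y$ to this order. The error is $O(\min(|\vec x|^{q},|\vec x|^{q+1}))$,
and its integral against \eqref{Kb} tends to zero. With $m$ a multi-index, we obtain
\begin{equation}\label{exp}
[A(f),B(g)]_\eps=\sum_{\Delta_I+|m|\le\Delta_*}c_{I,m}\,\eps^{\Delta_I+|m|-\Delta_*}\int g\,\del^mf\;O_I+o(1)\ ,
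\end{equation}
where $m!\,c_{I,m}=\int d^Dx\,x^mK_I(1,\vec x)$. There are no logarithms. With no derivative on $g$, this form
is unique. Call the total number of derivatives, on the test functions and on the primary, the order $n$
of a term. For two stress tensors, a primary of dimension $\Delta$ contributes at order $n$ only if
\begin{equation}\label{count}
\Delta+n\le d+1\ .
\end{equation}

An $SO(d)$ invariant can be written with at most one Levi-Civita symbol, which we absorb by dualizing the
primary. Each OPE term is then $O(d)$ covariant, and the primary is a traceless tensor with a Young diagram
$R$ of $|R|$ boxes. For example, a pseudoscalar in $d=3$ and an axial vector in $d=4$ count as three-forms.
In the $TT$ OPE the indices of the primary are contracted with the separation and two polarization vectors,
so $R$ has at most three rows. The coefficient of a level-$k$ descendant has parity $(-1)^{|R|+k}$ under
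$(\tau,\vec x)\to-(\tau,\vec x)$, so $K_I$ has the opposite parity in $\vec x$. A term therefore vanishes unless
\begin{equation}\label{par}
|R|+n\ \text{ is odd}\ .
\end{equation}

(ii) {\it Ward identity.} Suppose that, near the support of the second test function, $(N,-v)$ agrees with
the $t=0$ value of a conformal Killing vector $k$. Then $N$ is a combination of $1$, $x^i$ and $\vec x^2$, and
$v$ generates a global conformal transformation of space. We claim that $i[Q(\xi),B(g)]_\eps$ tends to the
conformal variation of $B(g)$.

Choose a cutoff $\chi(\vec x)$ that equals one near the support of $g$ and is supported where the vectors agree.
The part $(1-\chi)\xi$ contributes $O(\eps)$, because correlators are smooth at separated points. Let
$q_k(\tau)$ be the charge of $\chi k$ on the slice $\tau$. By conservation, $\del_\tau q_k$ is supported where
$\del\chi\neq0$. So the correlator of $q_k(\tau)$ with $B(g)(\tau')$ is smooth up to $\tau=\tau'$ from each side,
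and its jump there is the conformal variation. Since $k$ is at most quadratic in $\tau$,
\begin{equation}
Q(\chi\xi)(\tau)=q_k(\tau)-\tau\,q_{\del_\tau k}(\tau)+\tfrac12\tau^2\,q_{\del^2_\tau k}(\tau)\ .
\end{equation}
The derivatives of $k$ are again conformal Killing vectors, so the last two terms contribute $O(\eps)$.
This proves the claim.

For $Q(\eta)$, with $r^\nu=(M,-w)$, the conformal variation is
\begin{equation}
\int\big[(k^iT^0{}_\nu-k^0T^i{}_\nu)\,\del_ir^\nu-r^\nu\del_\nu k^\rho\,T^0{}_\rho\big]\ .
\end{equation}
Using $\del_0k^0=\del_ik^i/D$, $\del_0k^i=\del_ik^0$ and $T^{ii}=T^{00}$, this equals the integral in
\eqref{can}. Hence $S_\eps(\xi,\eta)\to0$ for such $\xi$. Different powers of $\eps$ and different conformal
families are independent, so each vanishes separately. This constraint and antisymmetry are invariant under spatial
reflections. They therefore apply separately to structures with and without a Levi-Civita symbol.

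(iii) {\it Orders $n\le1$.} These terms have the form
$\int\eta^\nu(\xi^\mu X_{\mu\nu}+\del_i\xi^\mu\,Y_{i\mu\nu})$, where $Y$ is made of components of a primary with
$\Delta\le d$. Constant $\xi$ gives $X=0$. Antisymmetry then gives $Y_{i\mu\nu}=Y_{i\nu\mu}$ and
$\del_iY_{i\mu\nu}=0$. Linear conformal Killing vectors give $Y_{i0\nu}=0$ and make $Y_{ij\nu}$ symmetric and
traceless in $ij$. So $Y$ is a symmetric traceless spatial tensor of rank three, which requires $\ell_1\ge3$.
As $\Delta\le d$, \eqref{ub} requires $h\ge2$. By (H) the multiplet is long, and $\del_iY_{ijk}=0$ forces $Y=0$.

Thus $S_\eps$ has no term with $n\le1$. By \eqref{count}, no primary with $\Delta>d-1$ contributes to it.
In particular, the stress tensor does not.

(iv) {\it Orders $n\ge2$.} By \eqref{ub} and (H), the diagrams with at most three rows and $\Delta\le d-1$ are
\begin{equation}
\emptyset\ ,\qquad(1)\ ,\qquad(1,1)\ ,\qquad(1,1,1)\ ,\qquad(2,2,2)\ .
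\end{equation}
The diagrams $(1,1)$ and $(2,2,2)$ have $\Delta>d-2$. By \eqref{par} they need $n\ge3$, which \eqref{count}
forbids. The vector has $\Delta=d-1$ and the three-form has $\Delta>d-3$, so both occur only at $n=2$.
Scalars occur at $n=3$ if $\Delta\le d-2$, and at $n\ge5$ only if $\Delta\le d-4$. Free scalars are absent, so the
latter case requires $d\ge7$. The identity is treated in the next section.

Each remaining multiplet is either long or that of a conserved vector $J$. Let $X$ run over the components of
$\del_t^kO$, omitting $\del_t^kJ^0$ with $k\ge1$ in the conserved case. These operators and their spatial
derivatives form a basis of the multiplet. After integration by parts, its contribution has the unique form
\begin{equation}
\sum_{m,m'}\int\del^m\xi\;\del^{m'}\eta\;X_{m,m'}\ .
\end{equation}
Insert conformal Killing vectors of degree zero, one and two in turn. By uniqueness, the constraint of
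step (ii) holds for each $m'$ separately. Thus $v$ carries at least one derivative and $N$ carries at least two.
At these lowest orders they enter only through the shears
\begin{equation}
\sigma_{ij}(v)=\del_{(i}v_{j)}-\tfrac1D\delta_{ij}\,\del\!\cdot\!v\ ,\qquad
\sigma_{ij}(N)=\del_i\del_jN-\tfrac1D\delta_{ij}\nabla^2N\ .
\end{equation}
By antisymmetry the same holds for $w$ and $M$.

It remains to list the $O(D)$ invariants. At $n=2$, a vector allows only $\sigma_{ij}(v)\sigma_{ij}(w)J^0$, which
is symmetric in $v,w$ and so is excluded. A three-form allows only\footnote{For a self-dual three-form in $d=6$
we can use only $SO(5)$. Its components form a single spatial two-form, so the conclusion is the same.}
\begin{equation}\label{f3}
\int\sigma_{ij}(v)\,\sigma_{jk}(w)\,B^{0ik}\ .
\end{equation}
At $n=3$, a scalar allows $\sigma_{ij}(v)\sigma_{ij}(w)\del_tO$, which is again symmetric and excluded, and
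\begin{equation}\label{f0}
\int\big[\sigma_{ij}(N)\,\sigma_{ij}(w)-\sigma_{ij}(M)\,\sigma_{ij}(v)\big]\,O\ .
\end{equation}

\head{Evaluation of the Schwinger Term}
Each of \eqref{f3} and \eqref{f0} has one unknown coefficient. We can fix it by dropping derivatives of the
primary, so only the leading OPE term is needed. Contract $T(x)$ and $T(0)$ with null polarizations $z_1$ and $z_2$.
Write $z_{12}=z_1\!\cdot\!z_2$ and $u=(z_1\!\cdot\!x)(z_2\!\cdot\!x)/x^2$. Conservation of the leading term $C$ reads
\begin{equation}\label{cons}
\big[d\,\del_x\!\cdot\!\del_{z_1}-(z_1\!\cdot\!\del_x)\,\del_{z_1}^2\big]C=0\ .
\end{equation}
We use $T^{00}=-T_{\tau\tau}$, $T^{0i}=-iT_{\tau i}$ and $B_{\tau ik}=iB^{0ik}$. We also need the convergent
moments of $(\eps^2+\vec x^2)^{-b}$. Schwinger parametrization shows that they are those of
\begin{equation}\label{mom}
\frac{\pi^{D/2}}{\Gamma(b)}\sum_{m\ge0}\frac{\Gamma(b-\frac D2-m)}{4^m\,m!}\;\eps^{D+2m-2b}\,\nabla^{2m}\delta(\vec x)\ .
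\end{equation}

For a scalar, $C=(\alpha_1z_{12}^2+\alpha_2z_{12}u+\alpha_3u^2)|x|^{\Delta-2d}\,O$, and \eqref{cons} gives
\begin{align}
d\big[(\Delta-d)\alpha_2-2(2d-\Delta)\alpha_1\big]&=4(\alpha_2+\alpha_3)\ ,\nn\\
(d-2)(2d+2-\Delta)\,\alpha_2&=2\big[d(\Delta-d-1)+2d+2-\Delta\big]\alpha_3\ .
\end{align}
For $\Delta\le d-2$ the solution is unique up to scale, as in \cite{OP}. We set $\alpha_3=4$ and absorb the
OPE coefficients into the operator. This defines one scalar $O_\Delta$ for each $\Delta$, which is zero if
no such scalar appears. The identity is $O_0=C_T$. The solution can be written in the manifestly conserved form
\begin{equation}
C_{\mu\nu,\rho\lambda}=\frac{(d-1)\,O_\Delta}{4(d-2)(a)_4}
\Big(\tfrac12\Pi_{\mu\rho}\Pi_{\nu\lambda}+\tfrac12\Pi_{\mu\lambda}\Pi_{\nu\rho}
-\tfrac1{d-1}\Pi_{\mu\nu}\Pi_{\rho\lambda}\Big)|x|^{-2a}\ ,
\end{equation}
where $\Pi_{\mu\nu}=\del_\mu\del_\nu-\delta_{\mu\nu}\del^2$, $a=d-2-\frac\Delta2>0$ and
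$(a)_4=a(a+1)(a+2)(a+3)$. The components $C_{\tau\tau,\tau\tau}$ and $C_{\tau i,\tau k}$ are even in $\tau$ and
drop out. The mixed component gives
\begin{equation}\label{ks}
i[T^{00}(\vec x),T^{0k}(0)]_\eps\supset-\frac{a}{(a)_4}\,O_\Delta\,\del_k\nabla^2\frac{\eps}{(\eps^2+\vec x^2)^{a+1}}
=-\kappa_\Delta\,\eps^{\Delta+2-d}\,O_\Delta\,\del_k\nabla^2\delta(\vec x)+\dots\ ,
\end{equation}
with
\begin{equation}
\kappa_\Delta=\frac{\pi^{D/2}\,\Gamma(\frac{d-1-\Delta}2)}{\Gamma(d+2-\frac\Delta2)}\ .
\end{equation}
For the identity we keep the further terms of \eqref{mom}. For the other scalars we compare \eqref{ks} with
$\int\sigma_{ij}(N)\sigma_{ij}(w)=-\frac{d-2}{d-1}\int w\!\cdot\!\del\nabla^2N$.

For a three-form, $C=B(z_1,z_2,x)(\beta_1z_{12}+\beta_2u)|x|^{-2b}$ with $2b=2d+1-\Delta$. Equation
\eqref{cons} gives $2b\beta_1=(\Delta-d)\beta_2$. We define $B_\Delta$ by the normalization
$\beta_1=d-\Delta$, $\beta_2=-2b$. With $F_{ik}=(B_\Delta)_{\tau ik}$, the part of $C_{\tau i,\tau k}$ that is odd in $\tau$ is
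\begin{equation}
\frac\tau4\Big[F_{ik}\,(d+2-\Delta+\tau\del_\tau)\,|x|^{-2b}
+\frac{F_{lk}\del_l\del_i+F_{il}\del_l\del_k}{2(b-1)}\,|x|^{2-2b}\Big]\ .
\end{equation}
By \eqref{mom} its zeroth moment vanishes, as step (iii) requires. At second order it equals
\begin{equation}\label{k3}
\frac{\tilde\kappa_\Delta}8\,\tau^{\Delta+1-d}\big(F_{ik}\nabla^2+F_{lk}\del_l\del_i+F_{il}\del_l\del_k\big)\delta(\vec x)\ ,
\qquad\tilde\kappa_\Delta=\frac{\pi^{D/2}\,\Gamma(\frac{d-\Delta}2)}{\Gamma(d+\frac{1-\Delta}2)}\ .
\end{equation}
The kernel of $i[T^{0i},T^{0k}]_\eps$ is $-2i$ times this, at $\tau=\eps$. We compare it with the identity, valid for constant $F$,
\begin{equation}
\int\sigma_{ij}(v)\sigma_{jk}(w)F_{ik}=-\tfrac14\int w_k\big(F_{ik}\nabla^2+F_{lk}\del_l\del_i+F_{il}\del_l\del_k\big)v_i\ .
\end{equation}

We can now collect the results. For $3\le d\le6$, up to terms that vanish as $\eps\to0$,
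\begin{align}
S_\eps(N,M)&=0\ ,\label{res1}\\
S_\eps(N,w)&=\sum_{0\le2m\le d-2}b_m\,\eps^{2m+2-d}\int w\!\cdot\!\del\,\nabla^{2m+2}N
-\frac{d-1}{d-2}\sum_{0<\Delta\le d-2}\kappa_\Delta\,\eps^{\Delta+2-d}\int\sigma_{ij}(N)\,\sigma_{ij}(w)\,O_\Delta\ ,\label{res2}\\
S_\eps(v,w)&=-\sum_{\Delta\le d-1}\tilde\kappa_\Delta\,\eps^{\Delta+1-d}\int\sigma_{ij}(v)\,\sigma_{jk}(w)\,B_\Delta^{0ik}\ ,\label{res3}
\end{align}
where
\begin{equation}
b_m=C_T\,\frac{\pi^{D/2}\,\Gamma(\frac D2-m)}{4^m\,m!\;\Gamma(d+2)}\ .
\end{equation}
For $d\ge7$, scalars with $\Delta\le d-4$ can add terms with more derivatives, which are smaller than their
displayed terms by even powers of $\eps$. The constants $\kappa_\Delta$ and $\tilde\kappa_\Delta$ are strictly positive
in the ranges shown, and distinct families cannot cancel. So in every $d\ge3$, given (H),
{\it the Schwinger term is a $c$-number if and only if $O_\Delta=0$ for $0<\Delta\le d-2$ and $B_\Delta=0$ for $\Delta\le d-1$.}

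\head{Lightcone Commutator in CFT}
From here on $3\le d\le6$. Let $y=x^1$, let $a,b$ label the transverse directions, and let
$W_i=f\del_ig-g\del_if$. We have $L(f)=2Q(\xi)$ with $\xi=(f,fe_1)$, and similarly $L(g)=2Q(\eta)$.
Equation \eqref{can} gives
\begin{equation}\label{LL}
i[L(f),L(g)]_\eps=4L(W_1)+4\int\big(T^{+a}W_a-T^{aa}W_1\big)+4S_\eps(\xi,\eta)\ .
\end{equation}

As in \cite{H1}, the lightcone limit is taken after the commutator has been computed. We make it precise as follows.
Boost the state by $x^\pm\to\gamma^{\pm1}x^\pm$, which concentrates it near $x^-=0$. At the same time
replace each test function by $f_\gamma=\gamma^{-1}f(\gamma y,x^a)$. In the frame of the state, the plane $t=0$ becomes
$x^+=-\gamma^{-2}x^-$. Matrix elements of local operators in our states are smooth at all real points, so
\begin{equation}
L(f_\gamma)\ \to\ \int dy\,d^{d-2}x\;f(y,x^a)\,T^{++}(x^+=0,\,x^-=-y,\,x^a)\qquad(\gamma\to\infty)\ .
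\end{equation}
We write $\simeq$ when two local expressions differ by $O(\gamma^{-2})$ in this limit, term by term in the
expansion \eqref{exp}.

Consider a term bilinear in $f$ and $g$, with $p$ derivatives along $y$ on them and an operator of boost weight
$J$. It scales as $\gamma^{p+J-3}$. Thus $L(W_1)$ is of order one, while the $T^{+a}$ and $T^{aa}$ terms are
$O(\gamma^{-2})$. The three-form enters through
\begin{equation}
4\,\sigma_{ij}(fe_1)\,\sigma_{jk}(ge_1)\,B^{0ik}=2(f'\del_ag-g'\del_af)\,B^{01a}+\del_af\,\del_bg\,B^{0ab}\ .
\end{equation}
Here $B^{01a}$ has $J=0$ and $B^{0ab}$ has $J\le1$, so this is also $O(\gamma^{-2})$. For the scalars,
$\sigma_{ij}(f)\sigma_{ij}(ge_1)$ equals $\frac{d-2}{d-1}f''g'$ plus terms with $p=1$. Therefore
\begin{equation}\label{lc}
i[L(f),L(g)]_\eps\simeq4L(fg'-gf')+8\sum_{0\le2m\le d-2}b_m\,\eps^{2m+2-d}\int g\,\del_y\nabla^{2m+2}f
-4\sum_{0<\Delta\le d-2}\kappa_\Delta\,\eps^{\Delta+2-d}\int(f''g'-g''f')\,O_\Delta\ .
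\end{equation}
The last sum has the form of the central term in \eqref{vir}, with an operator in place of $c$. It is of order
$\gamma^0$. Each nonzero $O_\Delta$ survives the limit: for $g=y$ on the support of $f$ it gives $\int f''O_\Delta$
on the null plane, which connects the vacuum to the states created by $O_\Delta$. This answers the question of \cite{H2}.
{\it Near the lightcone, the Schwinger term is a $c$-number if and only if $O_\Delta=0$ for $0<\Delta\le d-2$.}

We now remove this condition. Following \cite{H1}, we subtract power divergences and keep the coefficient of
$\eps^0$, denoted $[\ ,\ ]_{\rm ren}$. It is unambiguous because \eqref{exp} has no logarithms. It is also a true limit,
\begin{equation}
[A,B]_{\rm ren}=\lim_{\eps\to0}\sum_jc_j\,[A,B]_{s_j\eps}\ ,
\end{equation}
for any finite set of $c_j$ and $s_j>0$ with $\sum_jc_j=1$ and $\sum_jc_js_j^{\,\nu}=0$ for each negative power $\nu$
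in \eqref{exp}. The only scalar left in \eqref{lc} is then $\Phi=\kappa_{d-2}O_{d-2}$, of dimension exactly $d-2$.
Define the improved generator
\begin{equation}\label{imp}
\widehat L(f)=L(f)+\alpha\int f''\,\Phi\ ,\qquad\alpha=\frac{2(d-1)}{d-2}\ .
\end{equation}
Its commutator requires two more relations, which hold as $\eps\to0$:
\begin{equation}\label{two}
i[Q(\xi),\Phi(g)]_\eps\to\int g\,\Big(N\del_t-v\!\cdot\!\del-\frac{d-2}{d-1}\,(\del\!\cdot\!v)\Big)\Phi\ ,\qquad
[\Phi(f),\Phi(g)]_\eps\to0\ .
\end{equation}

To prove the first, use \eqref{exp} with $\Delta_*=d-1$. The expression in \eqref{two} is the conformal variation
of $\Phi$ when $\xi$ is conformal Killing. By step (ii), any additional term must vanish for such $\xi$. It therefore has a
derivative on $\xi$ and comes from a primary with $\Delta\le d-2$. Diagrams in the $T\Phi$ OPE have at most two rows,
so by \eqref{ub} this primary is a scalar or a two-form with $\Delta=d-2$. A scalar also has $\Delta=d-2$,
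because its coefficient $(z\!\cdot\!x)^2|x|^{\Delta-2d}$ obeys \eqref{cons} only then. So $n=1$, and the term is
$\int g\,\sigma_{ij}(v)X_{ij}$. Neither a scalar nor a two-form has a symmetric traceless spatial component $X_{ij}$, so
there is no such term.

For the second relation, $\Delta_*=d-3$. The $\Phi\Phi$ OPE contains only symmetric tensors, so only the identity and
scalars are light enough. The identity term is even in $\tau$ and drops out. By \eqref{par} a scalar needs
$\Delta\le d-4$. For $d\le6$ this leaves only a free scalar, which is absent. This proves \eqref{two}.

With $\del_+=\frac12(\del_t+\del_y)$ and $fg''-gf''=W_1'$, the cross terms in $i[\widehat L(f),\widehat L(g)]_{\rm ren}$ are
\begin{align}
&2\alpha\int\Big[W_1'\,(\del_t-\del_y)\Phi+\frac{d-2}{d-1}(f''g'-g''f')\,\Phi\Big]\nn\\
&\qquad=4\alpha\int W_1''\,\Phi+4\int(f''g'-g''f')\,\Phi+4\alpha\int W_1'\,\del_+\Phi\ .
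\end{align}
The first term on the right completes $4L(W_1)$ to $4\widehat L(W_1)$. The second cancels the scalar term in \eqref{lc}.
The third has $p=2$ and $J=-1$, so it is $O(\gamma^{-2})$. We conclude that
\begin{equation}\label{main}
i[\widehat L(f),\widehat L(g)]_{\rm ren}\simeq4\widehat L(fg'-gf')+
\begin{cases}
0\ ,&d\ \text{odd}\ ,\\[2pt]
8\,b_{d/2-1}\displaystyle\int g\,\del_y\nabla^df\ ,&d\ \text{even}\ .
\end{cases}
\end{equation}
{\it This holds in every unitary CFT in $d=3,4$, and under {\rm(H)} in $d=5,6$.} The only theory-dependent
constant on the right is $C_T$. If the $TT$ OPE has no scalar of dimension $d-2$, then $\widehat L=L$.

\head{Remarks on the Light Operators}
The coefficients can be checked against known cases. In $d=4$, $8b_1=\pi^2C_T/60$, which is the finite term that
\cite{H1} obtained from the spectral representation. Setting $d=2$ in the $c$-number term of \eqref{lc} gives
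$b_0=\pi C_T/6$, which reproduces \eqref{vir} with $c=2\pi^2C_T$.

For a conformally coupled free scalar with $\zeta=\frac{d-2}{4(d-1)}$, one Wick contraction gives
$\Phi=4\zeta^2\phi^2$. For constant $\phi$, \eqref{res2} then predicts $4\zeta^2\phi^2\int w\!\cdot\!\del\nabla^2N$.
This is $i$ times the canonical commutator of the improvement terms $-\zeta\int\phi^2\nabla^2N$ and
$-2\zeta\int\phi\dot\phi\,\del\!\cdot\!w$ in $Q$. So the free scalar violates the assumption of \cite{H1}, but it obeys
\eqref{main}. For a free fermion in $d=4$, one contraction gives $\tilde\kappa_3B_3^{0ik}=\varepsilon_{ikl}\Sigma_l$, where $\Sigma_l$
is the spin density. Then \eqref{res3} couples the spin to a commutator of shears, as the canonical calculation does.
This structure is familiar in fluids with spin; see, for example, \cite{LH}.

In an interacting $d=4$ theory, $B_3$ is dual to a conserved current $J$, and $\langle TTJ\rangle$ is proportional to its mixed
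gravitational anomaly \cite{E}. The momentum densities therefore obey the algebra of spatial vector fields exactly
when no current has this anomaly. They fail to do so in every ${\cal N}=1$ theory with $a\neq c$, since
${\rm tr}\,R=16(a-c)$ \cite{AFGJ}. By \eqref{res1}, the Dirac--Schwinger relation for $[T^{00},T^{00}]$ is never corrected
in the theories considered.

Equation \eqref{main} does not conflict with the deformed algebra of \cite{KZ}. There the plane is made null
first, and the commutator has support along the whole light ray. Here the regulator is removed while the plane is still
spacelike, so the commutator is local. The comparison shows that the two limits do not commute when the deformation
is present. The spacelike approach to the lightcone is the one that gives the undeformed bracket.

Our statements concern matrix elements of a single commutator. We do not claim that nested commutators exist, or that
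the $\widehat L(f)$ represent the Virasoro algebra on the Hilbert space. Indeed, the $c$-number in \eqref{main} for even $d$
grows as $\gamma^{d-2}$ and is not the Virasoro cocycle, which appears instead in the divergent $m=0$ term of \eqref{lc}.
The coefficients of power divergences, and hence the two criteria above, refer to the $i\eps$ regulator.
It remains open whether the conserved tensors excluded by (H) can occur in the $TT$ OPE of a unitary theory in $d\ge5$,
and what they would add to the Schwinger term.

\end{document}
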